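\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\allowdisplaybreaks

\title[Sharp tail conditions for MVSDEs with jumps]{Large deviation principles for McKean-Vlasov SDEs with jumps: sharp tail conditions for freezing the law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

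\begin{abstract}
Liu, Song, Zhai and Zhang showed that the large deviation rate function of a McKean-Vlasov SDE with small jumps is obtained by freezing the law at the zero-noise limit. They assumed that the Lipschitz constant $L_1(z)$ of the jump coefficient is square-exponentially integrable. Keeping their growth condition, we prove that their principle holds for all coefficients if and only if a logarithmic integral of the tail of $L_1$ diverges. This condition does not require any exponential moment. Whenever it fails, there is an equation with a bounded jump coefficient for which the law cannot be frozen and no large deviation principle holds. For an individual equation with merely square integrable $L_1$, we give an exact criterion for the principle to hold for all approximations of the coefficients. Finally, when the growth condition is also dropped, we compute the exact level of the action up to which the law can be frozen.
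\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how much integrability the jump coefficient must have for the following McKean-Vlasov stochastic differential equation (MVSDE) in $\R^d$ to satisfy a large deviation principle (LDP) as $\e\downarrow0$:
\begin{align}\label{MV}
\dif X^\e(t)={}&b_\e(t,X^\e(t),\mu^\e_t)\dif t+\sqrt\e\,\sigma_\e(t,X^\e(t),\mu^\e_t)\dif W(t)\nonumber\\
&+\e\int_ZG_\e(t,X^\e(t-),\mu^\e_t,z)\widetilde N^{1/\e}(\dif z,\dif t),\qquad X^\e(0)=x_0.
\end{align}
Here $t\in[0,T]$, $\mu^\e_t$ is the law of $X^\e(t)$, $W$ is a Brownian motion, and $\widetilde N^{1/\e}$ is a compensated Poisson random measure with intensity $\e^{-1}\nu(\dif z)\dif t$. The coefficients converge to a triple $(b,\sigma,G)$. The answer is governed by a \emph{Lipschitz envelope} $L_1$ and a \emph{growth envelope} $L_2$, that is, by functions on $Z$ such that
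\begin{align}
|G(t,x,\mu,z)-G(t,x',\mu',z)|&\le L_1(z)\big(|x-x'|+\W(\mu,\mu')\big),\label{Lip}\\
|G(t,x,\mu,z)|&\le L_2(z)\big(1+|x|+\W(\mu,\delta_0)\big).\label{Gro}
\end{align}

MVSDEs describe a typical particle of a large mean-field system \cite{McK}. As the noise vanishes, $\mu^\e_t$ tends to $\delta_{X^0(t)}$, where $X^0$ is the deterministic limit. Putting this Dirac mass in place of $\mu_t^\e$ gives an ordinary SDE, which we call the \emph{frozen equation}. For Brownian noise, Herrmann, Imkeller and Peithmann \cite{HIP} and dos Reis, Salkeld and Tugaut \cite{RST} obtained the LDP by comparison with the frozen equation.

Jumps were treated by Liu, Song, Zhai and Zhang \cite{LSZZ}, who identified the controlled equation needed for the weak convergence method of \cite{BDM,BCD,BD}. Their Theorem 5.5 states that \eqref{MV} satisfies an LDP with the rate function of the frozen equation. It assumes that the envelopes are in $L^2(\nu)$ and that $e^{cL_1^2}$ and $e^{cL_2^2}$ are integrable on sets of finite measure for some $c>0$. Later work has covered locally monotone Gaussian equations \cite{HHL}, multivalued equations \cite{CGLZ} and SPDEs with jumps \cite{JLL}; see \cite{WZZ,GS} for recent results without dependence on the law. Jiang, Li and Li \cite{JLL} keep the assumption on $L_2$ and only require $L_1$ to have all exponential moments. We know of no theorem for general coefficients which dispenses with exponential moments of $L_1$, although the equation is well posed as soon as $L_1\in L^2(\nu)$.

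Some tail condition is needed. The law differs from the Dirac mass by about $\sqrt\e$, and jumps with large $L_1$ can amplify this difference at a finite cost.

\begin{example}\label{Ex}
Let $Z=[e,\infty)$ and $\nu([r,\infty))=\exp(-\kappa r/\log r)$ with $\kappa>0$. Take $X_1^\e=\sqrt\e W$, $X_2^\e(0)=0$ and
\[
\dif X^\e_2(t)=\big(\E X_1^\e(t)^2\big)^{1/2}\dif t+\e\int_Z X^\e_2(t-)\,z\,N^{1/\e}(\dif z,\dif t).
\]
In the frozen equation the second coordinate vanishes identically. Nevertheless $\e\log P(X^\e_2(T)\ge1)\to-\kappa/2$, by the proof of Theorem \ref{T4}.
\end{example}

To describe the results, put
\begin{equation}\label{eta}
\eta(r)=1\vee\log\frac1{\nu(L_1\ge r)},\qquad \chi(R)=1\wedge\inf_{1\le r\le R}\frac{\eta(r)}r.
\end{equation}
The main result, Theorem \ref{T2}, keeps the growth condition of \cite{LSZZ}, or any condition $e^{cL_2^\beta}$ with $\beta>1$. It states that the LDP of \cite{LSZZ} holds for all coefficients with Lipschitz envelope $L_1\in L^2(\nu)$ \emph{if and only if}
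\begin{equation}\label{Y}
\int_1^\infty\chi(R)\,\frac{\dif R}R=\infty.
\end{equation}
No regularity of the tail is assumed. If $\eta(r)/r$ is eventually nonincreasing, \eqref{Y} reads $\int^\infty\eta(r)r^{-2}\dif r=\infty$. For instance, the tail $\exp\{-r/(\log r\,(\log\log r)^s)\}$ has no exponential moment for $s\ge0$, and it satisfies \eqref{Y} exactly when $s\le1$. Whenever \eqref{Y} fails, we construct a planar MVSDE, with bounded $G$ and coefficients independent of $\e$, which satisfies no LDP with any rate function.

Three further results complete the picture.
\begin{itemize}
\item If $L_2$ is only known to have all exponential moments, the exact condition on $L_1$ is one exponential moment (Theorem \ref{T3}).
\item For an individual equation nothing beyond $L_1\in L^2(\nu)$ is needed to obtain an upper bound with the rate function $I$ of \cite{LSZZ}, and a lower bound with a second good rate function $I_*$. The LDP holds for all approximations of the coefficients if and only if $I=I_*$ (Theorem \ref{T1}).
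\item With no exponential moment for either envelope, the solution differs from the frozen one with probability at most $e^{-(\kappa/2-o(1))/\e}$, where $\kappa=\liminf_{r\to\infty}\eta(r)r^{-1}\log r$. The constant $\kappa/2$ is attained for every $L_1$ (Theorem \ref{T4}).
\end{itemize}
We do not discuss the moderate deviation principle of \cite{LSZZ}.

Several ideas come from earlier work. The controlled equation is that of \cite{LSZZ}. Proving the upper bound by compactness and the lower bound with well-behaved controls is standard, see \cite{BD}. Trading integrability for an Osgood modulus goes back to Yudovich \cite{Yu}, and related subexponential conditions occur for flows of Sobolev vector fields \cite{ANS}. Escape from a degenerate state at finite cost is familiar for processes with vanishing jump rates \cite{SW,AAPR}. The test function in Theorem \ref{T4} is that of \cite[Lemma 5.6.18]{DZ}, with a smaller exponent.

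Section 2 fixes the notation. Section 3 contains the assumptions and the frozen, controlled and skeleton equations. The general bounds are proved in Section 4, and the sharp tail conditions in Section 5.

\section{Framework}

Let $Z$ be a locally compact Polish space, $\nu$ a Radon measure on $Z$, and $Z_n\uparrow Z$ compact sets. We work on the canonical space of a finite-dimensional Brownian motion $W$ and an independent Poisson random measure on $[0,T]\times Z\times\R_+$ with intensity $\dif t\,\nu(\dif z)\dif r$. For a predictable $\psi\ge0$, $N^\psi$ is the point process of those $(t,z)$ which come from atoms with $r\le\psi(t,z)$, and $\widetilde N^\psi$ is its compensated version. The sign $\iint$ means integration over $[0,T]\times Z$ against $\dif t\,\nu(\dif z)$.

The space $\D=D([0,T],\R^d)$ carries the Skorokhod metric $d_S$, which is dominated by the uniform norm $\|\cdot\|_\infty$. A rate function is a lower semicontinuous function with values in $[0,\infty]$. It is good if its level sets are compact. All LDPs have speed $\e$. We write $\W$ for the quadratic Wasserstein distance, and $|\mu|=\W(\mu,\delta_0)$.

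Set $\ell(s)=s\log s-s+1$ and $\Psi(r)=e^r-1-r$. Young's inequality $r(s-1)\le\ell(s)+\Psi(r)$ holds for all real $r$, and $\Psi(-r)\le\Psi(r)$ for $r\geq0$. Hence
\begin{equation}\label{Young}
r|s-1|\le\lambda^{-1}\big(\ell(s)+\Psi(\lambda r)\big),\qquad r,s\ge0,\ \lambda>0.
\end{equation}
For $\beta>1$ define the following classes of nonnegative measurable functions:
\begin{align*}
\cE&=\Big\{L:\int_Z\Psi(\lambda L)\dif\nu<\infty\text{ for all }\lambda>0\Big\},\\
\cH_\beta&=\Big\{L\in L^2(\nu):\int_{\{L>1\}}e^{cL^\beta}\dif\nu<\infty\text{ for some }c>0\Big\}.
\end{align*}
Then $\cH_\beta\subset\cE\subset L^2(\nu)$, and $\cH_2$ is the class used in \cite{LSZZ}. The Luxemburg norm is $\|L\|_\Psi=\inf\{c>0:\int\Psi(L/c)\dif\nu\le1\}$. By convexity, $\|L\|_\Psi\le1\vee\int\Psi(L)\dif\nu$.

A \emph{control} is a pair $u=(\phi,\psi)$ of measurable functions $\phi(t)$ and $\psi(t,z)\ge0$ of finite cost
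\[
Q(u)=\int_0^Tq^u(t)\dif t,\qquad q^u(t)=\tfrac12|\phi(t)|^2+\int_Z\ell(\psi(t,z))\nu(\dif z).
\]
It is \emph{simple} if, for some $n$, $1/n\le\psi\le n$ for $z\in Z_n$ and $\psi=1$ for $z\notin Z_n$. The \emph{truncations} of $u$ are the simple controls $u^{[n]}=(\phi,\psi^{[n]})$, where $\psi^{[n]}=(\psi\vee n^{-1})\wedge n$ on $Z_n$ and $\psi^{[n]}=1$ elsewhere. They satisfy $Q(u^{[n]})\le Q(u)$, $|\psi^{[n]}-\psi|\le|\psi-1|$ and $\psi^{[n]}\to\psi$ pointwise. Let $\cU_m$ be the set of predictable controls which are simple with a nonrandom $n$ and satisfy $Q(u)\le m$ a.s.

We write $u_n\rightharpoonup u$ if $\phi_n\to\phi$ weakly in $L^2$ and $\psi_n\to\psi$ weakly in $L^1([0,T]\times Z_k)$ for every $k$. By the Dunford--Pettis theorem, a sequence of bounded cost has a convergent subsequence. By convexity, $Q$ is lower semicontinuous for this convergence. Also $u^{[n]}\rightharpoonup u$.

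\begin{lemma}\label{Lsmall}
Let $L\in\cE$ and $m<\infty$. Then $\iint|H||\psi-1|\to0$ as $\theta\to0$, uniformly over all controls with $Q(u)\le m$ and all measurable $H$ with $|H(t,z)|\le L(z)$ and $\iint|H|^2\le\theta$.
\end{lemma}
\begin{proof}
By \eqref{Young} and $\Psi(r)\le r^2e^r$, the integral is at most
\[
\lambda^{-1}\Big(m+\lambda^2e^{\lambda k}\theta+T\int_{\{L>k\}}\Psi(\lambda L)\dif\nu\Big).
\]
Let $\theta\to0$, then $k\to\infty$, then $\lambda\to\infty$.
\end{proof}

\section{McKean-Vlasov SDEs}

We consider the following assumptions on measurable coefficients $(b,\sigma,G)$.
\begin{itemize}
\item[(A1)] There are $K,\alpha\ge0$ such that, for all $t,x,x',\mu,\mu'$,
\begin{align*}
&\langle x-x',b(t,x,\mu)-b(t,x',\mu)\rangle\le K|x-x'|^2,\\
&|b(t,x,\mu)-b(t,x',\mu')|\le K(1+|x|^\alpha+|x'|^\alpha)|x-x'|+K\W(\mu,\mu'),\\
&\|\sigma(t,x,\mu)-\sigma(t,x',\mu')\|\le K(|x-x'|+\W(\mu,\mu')),
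\end{align*}
and $|b(\cdot,0,\delta_0)|+\|\sigma(\cdot,0,\delta_0)\|^2\in L^1([0,T])$.
\item[(A2)] \eqref{Lip} holds with $L_1\in L^2(\nu)$, and $\sup_t\|G(t,0,\delta_0,\cdot)\|_{L^2(\nu)}<\infty$.
\item[(B)] \eqref{Gro} holds with $L_2\in\cE$.
\end{itemize}
Under (A1) and (A2), equation \eqref{MV} with coefficients $(b,\sigma,G)$ is strongly well posed, and so is the equation with a prescribed $\W$-bounded flow of laws; see \cite{GK} and \cite[Remark 5.2]{LSZZ}. We call $(b_\e,\sigma_\e,G_\e)\equiv(b,\sigma,G)$ the \emph{constant family}.

\begin{definition}\label{Adm}
A family $(b_\e,\sigma_\e,G_\e)$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] \eqref{MV} has a strong solution with $\sup_t\E|X^\e(t)|^2<\infty$, and pathwise uniqueness holds when $\mu^\e$ is regarded as given;
\item[(ii)] there are $\varrho_\e\to0$ in $L^1([0,T])$ and numbers $\varrho'_\e\to0$ such that
\[
|b_\e-b|\le\varrho_\e(t),\quad\|\sigma_\e-\sigma\|\le\varrho'_\e,\quad\|G_\e-G\|_{L^2(\nu)}\le\varrho'_\e(1+|x|+|\mu|);
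\]
\item[(iii)] $|G_\e|\le L_3(z)(1+|x|+|\mu|)$ for some $L_3\in\cE$ independent of $\e$.
\end{itemize}
\end{definition}

The hypotheses of \cite[Theorem 5.5]{LSZZ} give (A1), (A2), (B) and admissibility, with all three envelopes in $\cH_2$.

Let $X^0$ be the solution of $\dot X^0=b(t,X^0,\delta_{X^0})$, $X^0(0)=x_0$. The frozen coefficients are $\bar b(t,x)=b(t,x,\delta_{X^0(t)})$, and likewise $\bar\sigma$ and $\bar G$. We denote by $Y^\e$ the solution of \eqref{MV} with the coefficients $(\bar b,\bar\sigma,\bar G)$ and the same noise.

\begin{lemma}\label{Llaw}
Assume (A1), (A2), and (i), (ii) of Definition \ref{Adm}. For small $\e$,
\[
w_\e^2:=\sup_t\W(\mu^\e_t,\delta_{X^0(t)})^2\le C\big(\e+\|\varrho_\e\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
The function $y(t)=\E|X^\e(t)-X^0(t)|^2=\W(\mu^\e_t,\delta_{X^0(t)})^2$ is bounded. It\^o's formula, localization and $2|x|\le1+|x|^2$ give
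\[
y(t)\le C\int_0^t(1+\varrho_\e(s))y(s)\dif s+\|\varrho_\e\|_{L^1}+C\e.
\]
Apply Gronwall's inequality.
\end{proof}

For an admissible family and $u\in\bigcup_m\cU_m$, let $X^{\e,u}$ be the solution of
\begin{align}\label{Con}
X^{\e,u}(t)={}&x_0+\int_0^t\Big(b_\e+\sigma_\e\phi+\int_ZG_\e\,(\psi-1)\dif\nu\Big)\dif s\nonumber\\
&+\sqrt\e\int_0^t\sigma_\e\dif W+\e\int_0^t\!\!\int_ZG_\e\,\widetilde N^{\psi/\e}(\dif z,\dif s),
\end{align}
where the coefficients are evaluated at $(s,X^{\e,u}(s-),\mu^\e_s)$, with the law $\mu^\e_s$ of the uncontrolled solution. By \cite[Theorem 3.8]{LSZZ}, $X^{\e,u}$ is obtained by applying the solution map of \eqref{MV} to the controlled noise. The variational representation of \cite{BDM} and \cite[Chapter 8]{BD} therefore gives, for every bounded Borel $F:\D\to\R$,
\begin{equation}\label{Rep}
-\e\log\E e^{-F(X^\e)/\e}=\inf_{m}\inf_{u\in\cU_m}\E\big[Q(u)+F(X^{\e,u})\big].
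\end{equation}
Moreover, for every $\gamma>0$ there is $m$, depending only on $\gamma$ and $\sup|F|$, such that the infimum over $\cU_m$ exceeds the left side by less than $\gamma$.

The \emph{skeleton equation} for a control $u$ is
\begin{equation}\label{Sk}
\dot f=V^u(t,f),\quad f(0)=x_0,\qquad V^u=\bar b+\bar\sigma\phi+\int_Z\bar G\,(\psi-1)\dif\nu.
\end{equation}
Put $g(t)=1+|\bar b(t,0)|+\|\bar\sigma(t,0)\|^2$, an integrable function. By (A1), (B) and \eqref{Young}, for all $\theta,R>0$,
\begin{align}
\langle x,V^u(t,x)\rangle&\le C(q^u(t)+g(t))(1+|x|^2),\label{V1}\\
|V^u(t,x)|&\le\theta q^u(t)+C_{R,\theta}\,g(t)\qquad(|x|\le R).\label{V2}
\end{align}
By \eqref{V1}, solutions with $Q(u)\le m$ are uniformly bounded. If
\begin{equation}\label{Reg}
\iint L_1|\psi-1|<\infty,
\end{equation}
then $V^u(t,\cdot)$ is locally Lipschitz with a constant integrable in $t$, so \eqref{Sk} has a unique solution $f^u$. This applies to simple controls. For a general control, \eqref{Sk} may have many solutions.

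\section{Large deviation principles}

Throughout this section (A1), (A2) and (B) are in force. Define
\begin{align*}
I(f)&=\inf\{Q(u):f\text{ solves \eqref{Sk} for }u\},\\
I_*(f)&=\sup_{\delta>0}\ \inf\{Q(u):u\text{ simple},\ d_S(f^u,f)<\delta\}.
\end{align*}
The first is the rate function of \cite{LSZZ}.

\begin{theorem}\label{T1}
The functions $I\le I_*$ are good rate functions on $\D$.
\begin{itemize}
\item[(a)] For every admissible family, every closed set $A$ and every open set $O$,
\[
\limsup_{\e\to0}\e\log P(X^\e\in A)\le-\inf_AI,\qquad\liminf_{\e\to0}\e\log P(X^\e\in O)\ge-\inf_OI_*.
\]
\item[(b)] If $f$ is the only solution of \eqref{Sk} for $u$, then $I_*(f)\le Q(u)$. In particular $I=I_*$ if uniqueness holds for every control.
\item[(c)] Some admissible family satisfies the LDP with rate function $I_*$.
\item[(d)] If $I=I_*$, every admissible family satisfies the LDP with rate function $I$. If $I\ne I_*$, some admissible family satisfies no LDP with any rate function.
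\end{itemize}
\end{theorem}

\begin{proof}
For $f\in\D$ let $\Delta(u,f)=\|f-x_0-\int_0^\cdot V^u(s,f(s))\dif s\|_\infty$. We use two claims, which are verified in Propositions \ref{P1} and \ref{P2} below.
\begin{itemize}
\item[\textbf{(LDP1)}] Suppose that $Q(u_n)$ and $\|f_n\|_\infty$ are bounded and $\Delta(u_n,f_n)\to0$. Then, along a subsequence, $u_n\rightharpoonup u$ and $f_n\to f$ uniformly, where $f$ solves \eqref{Sk} for $u$.
\item[\textbf{(LDP2)}] For each $m$ there is $R_m$ such that, for every admissible family and all $u_\e\in\cU_m$, we have $P(\|X^{\e,u_\e}\|_\infty\le R_m)\to1$ and $\Delta(u_\e,X^{\e,u_\e})\to0$ in probability.
\end{itemize}
By (LDP1), $I$ is good. The function $I_*$ is lower semicontinuous by construction. It dominates $I$, because $I(f^u)\le Q(u)$ and $I$ is lower semicontinuous. Hence $I_*$ is good.

\smallskip
\textbf{Step 1: proof of (a).} Fix $M,\gamma>0$, and put $F=M1_{A^c}$ and $a=M\wedge\inf_AI$. Choose $m$ as after \eqref{Rep}. There is $\theta>0$ such that
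\[
Q(u)\le m,\quad\|f\|_\infty\le R_m,\quad\Delta(u,f)\le\theta\quad\Longrightarrow\quad Q(u)+F(f)\ge a-\gamma.
\]
Otherwise there would be $f_n\in A$ and $u_n$ with $Q(u_n)<a-\gamma$ and $\Delta(u_n,f_n)\to0$, and (LDP1) would give $f\in A$ with $I(f)\le a-\gamma$. Since $P(X^\e\in A)\le\E e^{-F(X^\e)/\e}$, formula \eqref{Rep} and (LDP2) yield
\[
\liminf_{\e\to0}\big(-\e\log P(X^\e\in A)\big)\ge a-2\gamma.
\]
Let $\gamma\to0$ and $M\to\infty$.

Next let $u$ be a nonrandom simple control with $f^u\in O$. By (LDP1), (LDP2) and uniqueness, $X^{\e,u}\to f^u$ in probability. Formula \eqref{Rep} with $F=M1_{O^c}$ gives
\[
-\e\log\big(P(X^\e\in O)+e^{-M/\e}\big)\le Q(u)+o(1).
\]
Taking $M>Q(u)$, we get $\liminf\e\log P(X^\e\in O)\ge-Q(u)$. The infimum of $Q(u)$ over such $u$ is at most $\inf_OI_*$.

\smallskip
\textbf{Step 2: proof of (b).} By (LDP1), a subsequence of the solutions for $u^{[n]}$ converges to a solution for $u$, which must be $f$. Since $Q(u^{[n]})\le Q(u)$, the claim follows.

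\smallskip
\textbf{Step 3: proof of (c).} Let $X^{\e,n}$ solve \eqref{MV} with coefficients $(b,\sigma,G1_{\{L_1\le n\}})$. The skeleton equation of this triple is \eqref{Sk} with $\psi$ replaced by $1$ on $\{L_1>n\}$. This replacement does not increase the cost. The new control satisfies \eqref{Reg}, because $L_11_{\{L_1\le n\}}\in\cE$. By (b), the function $I$ of this triple is therefore at least $I_*$.

For positive rationals $a,\delta$ put $A_{a,\delta}=\{f:d_S(f,\{I_*\le a\})\ge\delta\}$. By (a), for every $n$,
\[
\limsup_{\e\to0}\e\log P(X^{\e,n}\in A_{a,\delta})\le-a.
\]
If $n(\e)\to\infty$ slowly enough, these countably many bounds also hold for $X^{\e,n(\e)}$. This family is admissible, since $\|L_21_{\{L_1>n\}}\|_{L^2(\nu)}\to0$. As $I_*$ is good, every closed set $A$ with $\inf_AI_*>a$ lies in some $A_{a,\delta}$. This gives the upper bound with $I_*$, and (a) gives the lower bound.

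\smallskip
\textbf{Step 4: proof of (d).} The first assertion follows from (a). For the second, choose a solution $f$ of \eqref{Sk} for a control $u$, and $a,\delta>0$, such that $Q(u)<a$ and $I_*>a$ on the closed ball of radius $2\delta$ around $f$. By dominated convergence,
\[
e_n(t):=\int_Z\bar G(t,f(t),z)\big(\psi-\psi^{[n]}\big)(t,z)\,\nu(\dif z)\to0\quad\text{in }L^1([0,T]).
\]
Let $\xi_n$ solve $\dot\xi_n=\bar b(t,\xi_n)+e_n(t)$, $\xi_n(0)=x_0$. By (A1), $\|\xi_n-X^0\|_\infty\le C\|e_n\|_{L^1}$. Denote by $\mu^{n,t}$ the translate of a measure $\mu$ by $X^0(t)-\xi_n(t)$, and consider the triple
\[
b(t,x,\mu^{n,t})+e_n(t),\qquad\sigma(t,x,\mu^{n,t}),\qquad G(t,x,\mu^{n,t},z).
\]
It satisfies (A1), (A2) and (B), with growth envelope $CL_2$. Its zero-noise solution is $\xi_n$, so its frozen coefficients are $(\bar b+e_n,\bar\sigma,\bar G)$. Thus $f$ solves its skeleton equation for the simple control $u^{[n]}$. By (a), its solutions $\widehat X^{\e,n}$ satisfy
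\[
\liminf_{\e\to0}\e\log P\big(d_S(\widehat X^{\e,n},f)<\delta\big)\ge-Q(u).
\]
Letting $n=n(\e)\to\infty$ slowly, we get an admissible family with the same bound.

Use this family for $\e\in\{1/k:k\in\mathbb N\}$, and the family of (c) for all other $\e$. Suppose that the resulting admissible family satisfies an LDP with rate function $I'$. The upper bound shows that the infimum of $I'$ over the closed ball of radius $\delta$ is at most $Q(u)$. The lower bound then gives $\liminf\e\log P(d_S(X^\e,f)<2\delta)\ge-Q(u)>-a$. This contradicts (c).
\end{proof}

\begin{proposition}\label{P1}
Claim (LDP1) holds.
\end{proposition}
\begin{proof}
By \eqref{V2}, the functions $\int_0^\cdot V^{u_n}(s,f_n(s))\dif s$ are equicontinuous. So along a subsequence $f_n$ converges uniformly to a continuous $f$, and $u_n\rightharpoonup u$. By (A1), the terms containing $\bar b$ and $\bar\sigma$ pass to the limit.

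For the jump term, Lemma \ref{Lsmall} and (A2) give
\[
\iint|\bar G(s,f_n(s),z)-\bar G(s,f(s),z)|\,|\psi_n-1|\to0.
\]
By the same lemma, the contribution of $\{z\notin Z_k\}\cup\{L_2>k\}$ to $\iint|\bar G(s,f(s),z)||\psi_n-1|$ tends to $0$ as $k\to\infty$, uniformly in $n$, and likewise for $\psi$. On the remaining set $\bar G(s,f(s),z)$ is bounded, so the weak convergence of $\psi_n$ applies. Hence $\Delta(u,f)=0$.
\end{proof}

\begin{proposition}\label{P2}
Claim (LDP2) holds.
\end{proposition}
\begin{proof}
Write $X=X^{\e,u_\e}$ and $u_\e=(\phi,\psi)$, and put
\[
y(t)=x_0+\int_0^tV^{u_\e}(s,X(s))\dif s,\qquad\mathcal R=X-y.
\]
Fix $R>0$ and let $\tau=T\wedge\inf\{t:|X(t)|>R+1\}$. We first show that $\sup_{t\le\tau}|\mathcal R(t)|\to0$ in probability. Put $L=L_2+L_3\in\cE$ and compare \eqref{Con} with \eqref{Sk} up to time $\tau$.

Replacing $b_\e,\sigma_\e$ by $\bar b,\bar\sigma$ in the time integral costs at most $\|\varrho_\e\|_{L^1}+C(w_\e+\varrho'_\e)$. This tends to $0$ by Lemma \ref{Llaw}. The difference
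\[
H(s,z)=1_{\{s\le\tau\}}\big(G_\e(s,X(s-),\mu^\e_s,z)-\bar G(s,X(s-),z)\big)
\]
satisfies $|H|\le CL$ and $\iint|H|^2\le C(w_\e+\varrho'_\e)^2$. So $\iint|H||\psi-1|\to0$ uniformly, by Lemma \ref{Lsmall}. The Brownian integral has second moment $O(\e)$.

Split the Poisson integral according to $B_\e=\{L>\e^{-1/2}\}$. By \eqref{Young}, the part off $B_\e$ has second moment at most
\[
C\e\,\E\iint1_{B_\e^c}L^2\psi\le C\e+C\sqrt\e\,\E\iint L|\psi-1|\le C\sqrt\e.
\]
The part on $B_\e$ has expected total variation at most
\[
C\,\E\iint1_{B_\e}L\psi\le C\int_{B_\e}L\,\dif\nu+C\,\E\iint1_{B_\e}L|\psi-1|,
\]
which tends to $0$ by Lemma \ref{Lsmall}. Doob's inequality now gives the assertion on $\mathcal R$.

It remains to choose $R$. By \eqref{V2}, $|V^{u_\e}|\le C'_R(q^{u_\e}+g)$ on the ball of radius $R+1$, with $C'_R\ge1$. On the event $\sup_{t\le\tau}|\mathcal R(t)|\le1/C'_R$, \eqref{V1} gives, for a.e.\ $t<\tau$,
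\[
\frac{\dif}{\dif t}|y|^2=2\langle X-\mathcal R,V^{u_\e}(t,X)\rangle\le C(q^{u_\e}+g)(1+|y|^2),
\]
where $C$ does not depend on $R$. Hence $\sup_{t\le\tau}|X(t)|\le R_m$ with $R_m$ independent of $R$. Take $R=R_m$. By right continuity $\tau=T$ on this event, whose probability tends to $1$.
\end{proof}

\begin{remark}
The upper bound needs (B). Let $d=1$ and $G=L_2(z)$ with $L_2\in L^2(\nu)\setminus\cE$. Then $\limsup_{r\to\infty}r^{-1}\log\nu(L_2\ge r)>-\infty$. So the closed set of paths with a jump of size at least $1$ is not superexponentially unlikely, although $I=\infty$ on it.
\end{remark}

\section{Applications}

We now find the exact conditions on the envelopes. The phrase ``all coefficients'' refers to all dimensions, initial points and triples satisfying (A1) and (A2). The functions $\eta$ and $\chi$ are those of \eqref{eta}. Note that
\begin{equation}\label{tail}
\nu(L_1\ge r)\le Ce^{-\eta(r)}\quad(r\ge1),
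\end{equation}
and that, for each $c>0$, \eqref{Y} is equivalent to $\sum_k\chi(2^{ck})=\infty$.

\subsection{Large deviation principle}

We start with a criterion for a given pair of envelopes.

\begin{proposition}\label{P3}
Let $L_1\in L^2(\nu)$, $L_2\in\cE$ and $\omega(\delta)=\|(\delta L_1)\wedge L_2\|_\Psi$. If
\begin{equation}\label{Osg}
\sum_{k\ge1}\frac{2^{-k}}{\omega(2^{-k})}=\infty,
\end{equation}
then, for all coefficients with envelopes $L_1,L_2$, equation \eqref{Sk} has a unique solution for every control. If \eqref{Osg} fails, then $I\ne I_*$ for some coefficients with these envelopes.
\end{proposition}
\begin{proof}
We may assume $\omega>0$, since otherwise $\bar G$ does not depend on $x$. Note that $\omega$ is nondecreasing and that $\omega(\delta)\ge\delta\omega(1)$ for $\delta\le1$.

Assume \eqref{Osg}. Existence follows from (LDP1) applied to the truncations. Let $f,f'$ be two solutions for $u$, and put $\delta(t)=|f(t)-f'(t)|$. Both paths are bounded, so
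\[
|\bar G(t,f(t),z)-\bar G(t,f'(t),z)|\le C\big((\delta(t)L_1(z))\wedge L_2(z)\big).
\]
By (A1) and \eqref{Young} with $\lambda=1/\omega(\delta(t))$, we have $|\dot\delta|\le C(q^u+g)\omega(\delta)$ a.e.\ on $\{0<\delta\le1\}$. Suppose that $\delta\not\equiv0$. For all large $k$, the integral of $q^u+g$ between the first hitting times of $2^{-k-1}$ and $2^{-k}$ by $\delta$ is at least $c\,2^{-k}/\omega(2^{-k})$. These intervals are disjoint, which contradicts \eqref{Osg}.

Now suppose that the series converges. Take $d=1$, $x_0=0$, $b=\sigma=0$ and $G=(x^+L_1)\wedge L_2$. Then $f^u=0$ for every simple $u$, so $I_*=\infty$ off the zero path. Put
\[
\omega_k=\omega(2^{-k}),\qquad H_k=\big((2^{-k}L_1)\wedge L_2\big)/\omega_k,\qquad\psi_k=e^{H_k}.
\]
Since $H_k\in\cE$, we have $\int\Psi(H_k)\dif\nu=1$, and hence
\[
A_k:=\int H_k(\psi_k-1)\dif\nu=1+\int\ell(\psi_k)\dif\nu<\infty.
\]
Under the control $\psi_k$ the velocity at $x\ge2^{-k}$ is at least $\omega_kA_k$. So the passage from $2^{-k}$ to $2^{-k+1}$ takes time at most $2^{-k}/\omega_k$, and it costs at most the same amount. Concatenate these passages for all $k\ge k_0$, with $k_0$ so large that the total time is less than $T$, and continue with $\psi=1$. This is a nonzero solution of \eqref{Sk} of finite cost.
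\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{T2}
Fix $\beta>1$ and $L_1\in L^2(\nu)$. Consider all coefficients with Lipschitz envelope $L_1$ and some growth envelope in $\cH_\beta$. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{Y} holds.
\item[(b)] For all such coefficients, \eqref{Sk} has a unique solution for every control, and every admissible family satisfies the LDP on $\D$ with the good rate function $I$.
\item[(c)] For all such coefficients, the constant family is exponentially equivalent to the frozen equation: for every $\delta>0$,
\[
\lim_{\e\to0}\e\log P(\|X^\e-Y^\e\|_\infty\ge\delta)=-\infty.
\]
\item[(d)] For all such coefficients with $d=2$ and $G$ bounded, the terminal value $X^\e(T)$ of the constant family satisfies an LDP with some rate function.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: (a) implies (b).} Let $L_2\in\cH_\beta$, $\gamma=1-1/\beta$ and $R\ge1$. By \eqref{tail}, $\nu(L_1\ge r)\le Ce^{-\chi(R)r}$ for $1\le r\le R$. Since $\chi\le1$, integration of this bound gives
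\[
\int_{\{L_1\le R\}}\Psi\big(\tfrac12\chi(R)L_1\big)\dif\nu\le C\int L_1^2\dif\nu+\int_{\{1\le L_1\le R\}}e^{\chi(R)L_1/2}\dif\nu\le C,
\]
with $C$ independent of $R$. Therefore
\begin{equation}\label{N1}
\|L_11_{\{L_1\le R\}}\|_\Psi\le C/\chi(R).
\end{equation}
Choose $c>0$ with $\int_{\{L_1\ge1\}}e^{cL_2^\beta}\dif\nu<\infty$. We have $sL_2\le\frac c2L_2^\beta+C_1s^{1/\gamma}$ for $s>0$. By the Cauchy--Schwarz inequality and \eqref{tail},
\[
\int_{\{L_1>R\}}e^{sL_2}\dif\nu\le C\exp\big(C_1s^{1/\gamma}-\tfrac12\eta(R)\big).
\]
Taking $s=(\eta(R)/2C_1)^\gamma$ and using $\eta(R)\ge R\chi(R)$, we obtain
\begin{equation}\label{N2}
\|L_21_{\{L_1>R\}}\|_\Psi\le C\big(R\chi(R)\big)^{-\gamma}\le CR^{-\gamma}/\chi(R).
\end{equation}
If $\eta(R)=\infty$, the left side is simply zero. With $R=\delta^{-1/\gamma}$, \eqref{N1} and \eqref{N2} yield
\[
\omega(\delta)\le C\delta/\chi(\delta^{-1/\gamma}),\qquad0<\delta\le1.
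\]
Thus \eqref{Y} implies \eqref{Osg}, and (b) follows from Proposition \ref{P3} and Theorem \ref{T1}.

\smallskip
\textbf{Step 2: (b) implies (c) and (d).} The pair $(X^\e,Y^\e)$ solves an MVSDE in $\R^{2d}$ satisfying (A1), (A2) and (B). Its skeleton equation consists of two copies of \eqref{Sk} with the same control. By uniqueness, its function $I$ is infinite on the closed set $\{(f,f'):\|f-f'\|_\infty\ge\delta\}$. Theorem \ref{T1}(a) gives (c). The contraction principle gives (d).

\smallskip
\textbf{Step 3: an equation violating (c) and (d) when (a) fails.} For a measure $\mu$ on $\R^2$ put $\mathsf s(\mu)=(\int y_1^2\,\mu(\dif y))^{1/2}$. This function is $1$-Lipschitz for $\W$. Let
\[
h(r)=\operatorname{dist}\big(r,\{0\}\cup\{4^{-n}:n\ge0\}\big),\qquad\Gamma(x,z)=\big((x^+L_1(z))\wedge1\big)1_{\{L_1(z)\ge1\}}.
\]
Take $x_0=0$, a scalar Brownian motion, $\sigma=(1,0)^\top$, $G=(0,\Gamma(x_2,z))^\top$ and
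\[
b(t,x,\mu)=\Big(0,\ \int_Z\Gamma(x_2,z)\nu(\dif z)+1_{\{t\ge T/4\}}\,h\big(\mathsf s(\mu)/\sqrt t\big)\Big)^\top.
\]
These coefficients satisfy (A1) and (A2), and $1_{\{L_1\ge1\}}\in\cH_\beta$ is a growth envelope. We have $X^0=0$, $X^\e_1=\sqrt\e W$ and $\mathsf s(\mu^\e_t)=\sqrt{\e t}$. Hence
\[
X^\e_2(t)=h(\sqrt\e)\,(t-T/4)^++\e\int_0^t\!\!\int_Z\Gamma(X_2^\e(s-),z)N^{1/\e}(\dif z,\dif s).
\]
In particular $X_2^\e$ is nondecreasing. Moreover $Y_2^\e\equiv0$ for all $\e$, and $X_2^\e\equiv0$ when $\sqrt\e=4^{-n}$.

Now let $\sqrt\e=2\cdot4^{-n}$, so that $X^\e_2(T/2)\ge T\sqrt\e/8$. Since $\sum_k\chi(2^k)<\infty$, there are $k_0$ and numbers $r_k\in[1,2^k]$, $k\ge k_0$, with
\[
\sum_{k\ge k_0}\frac1{r_k}\le\Sigma:=\sum_{k\ge k_0}\frac{\eta(r_k)}{r_k}\le\frac T2.
\]
Let $k_\e$ be the least integer with $2^{-k_\e}\le T\sqrt\e/8$. For small $\e$ we have $k_\e\ge k_0$ and $\e2^{k_\e}\le1$. Place consecutive intervals $J_{k_\e},J_{k_\e-1},\dots,J_{k_0}$ of lengths $1/r_k$ in $(T/2,T]$. Let $\Omega_k$ be the event that $N^{1/\e}$ has at least
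\[
n_k=\lceil1/(\e r_k)\rceil\le2/(\e r_k)
\]
atoms in $J_k\times\{L_1\ge r_k\}$. If $X_2^\e\ge2^{-k}$ at the start of $J_k$, each of these atoms adds at least $\e r_k2^{-k}$, because $r_k2^{-k}\le1$. So on $\Omega_k$ we have $X_2^\e\ge2^{-k+1}$ at the end of $J_k$. Consequently $X^\e_2(T)\ge2^{-k_0}$ on $\bigcap_k\Omega_k$.

A Poisson variable $\Pi$ of mean $\Lambda$ satisfies
\begin{equation}\label{Poi}
P(\Pi\ge j)\ge e^{-\Lambda}(\Lambda/j)^j,\qquad j\geq1.
\end{equation}
For $\Omega_k$ the mean is $\nu_k/(\e r_k)$, where $\nu_k=\nu(L_1\ge r_k)\in(0,\nu(L_1\ge1)]$. Therefore
\[
-\e\log P(\Omega_k)\le\frac{\nu_k}{r_k}+\frac2{r_k}\log^+\frac2{\nu_k}\le C\frac{\eta(r_k)}{r_k}.
\]
The events $\Omega_k$ are independent, so along $\sqrt\e=2\cdot4^{-n}$,
\begin{equation}\label{Ign}
\e\log P\big(X_2^\e(T)\ge2^{-k_0}\big)\ge-C\Sigma.
\end{equation}
As $Y^\e_2\equiv0$, (c) fails. Suppose that $X^\e(T)$ satisfies an LDP. By \eqref{Ign} and the upper bound, its rate function is finite at some point with $y_2\ge2^{-k_0}$. The lower bound then gives $P(X_2^\e(T)>0)>0$ for all small $\e$. This is false for $\sqrt\e=4^{-n}$, so (d) fails too.
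\end{proof}

The threshold changes if the growth envelope is only required to be in $\cE$.

\begin{theorem}\label{T3}
Let $L_1\in L^2(\nu)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\int\Psi(\lambda L_1)\dif\nu<\infty$ for some $\lambda>0$.
\item[(b)] For all coefficients with Lipschitz envelope $L_1$ satisfying (B), every admissible family satisfies an LDP on $\D$.
\end{itemize}
In this case the rate function is $I$.
\end{theorem}
\begin{proof}
If (a) holds, then $\omega(\delta)\le\delta\|L_1\|_\Psi$, so \eqref{Osg} holds. Proposition \ref{P3} and Theorem \ref{T1} give the LDP with rate function $I$.

If (a) fails, then $\liminf_{r\to\infty}\eta(r)/r=0$, while $\eta(r)\to\infty$. For $k\ge2$ choose $r_k$ with $k^2\le\eta_k:=\eta(r_k)\le2^{-k}r_k$. The set $B_k=\{L_1\ge r_k\}$ has measure $e^{-\eta_k}$. The function $L_2=\sup_k(\eta_k/k)1_{B_k}$ belongs to $\cE$, since $\sum_ke^{\lambda\eta_k/k-\eta_k}<\infty$ for every $\lambda$.

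For $\delta\le\delta_k:=2^{-k}/k$ we have $(\delta L_1)\wedge L_2\ge2^k\delta\eta_k1_{B_k}$. Also $\|1_{B_k}\|_\Psi\ge1/(2\eta_k)$, because $\Psi(2\eta_k)\ge e^{\eta_k}$. Hence $\omega(\delta)\ge2^{k-1}\delta$ for $\delta\le\delta_k$. Each interval $(\delta_{k+1},\delta_k]$ contains at most two powers of $2$, so \eqref{Osg} fails. By Proposition \ref{P3} and Theorem \ref{T1}(d), (b) fails.
\end{proof}

\subsection{Freezing the law without exponential moments}

We now drop (B) and consider the constant family. The solution may then make macroscopic jumps at finite or zero cost. One can still ask whether its large deviations are those of the frozen equation. Put
\[
\kappa=\liminf_{r\to\infty}\frac{\eta(r)\log r}r\in[0,\infty].
\]

\begin{theorem}\label{T4}
Let $L_1\in L^2(\nu)$. For all coefficients with Lipschitz envelope $L_1$ and every $\delta>0$,
\begin{equation}\label{Fr}
\limsup_{\e\to0}\e\log P\big(\|X^\e-Y^\e\|_\infty\ge\delta\big)\le-\kappa/2.
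\end{equation}
There is an equation in $\R^2$ with Lipschitz envelope $L_1$ for which equality holds for every $\delta>0$. In particular, $X^\e$ and $Y^\e$ are exponentially equivalent for all coefficients if and only if $\kappa=\infty$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the upper bound.} We may assume $\kappa>0$. Fix $0<\theta<\theta'<\kappa$, and for small $\e$ put
\[
p=\frac\theta{\e\log(1/\e)},\qquad\rho=\sqrt\e\log(1/\e),\qquad U=\big(|X^\e-Y^\e|^2+\rho^2\big)^{1/2}.
\]
By Lemma \ref{Llaw}, $w_\e\le C\sqrt\e$. Thus $|X^\e-Y^\e|+w_\e\le c_\e U$, where $c_\e=1+w_\e/\rho\to1$. So an atom with mark $z$ changes $X^\e-Y^\e$ by at most $c_\e\e L_1(z)U$.

For $p\ge2$ the Hessian of $|y|^p$ has norm $p(p-1)|y|^{p-2}$. Taylor's formula therefore gives
\[
|y+v|^p-|y|^p-p|y|^{p-2}\langle y,v\rangle\le(|y|+|v|)^p-|y|^p-p|y|^{p-1}|v|.
\]
We use this with $y=(X^\e-Y^\e,\rho)\in\R^{d+1}$. By It\^o's formula and (A1), the drift of $U^p$ is at most $\Lambda_\e U^p$, where
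\[
\Lambda_\e=Cp+C\e p^2+\frac1\e\int_Z\big[(1+c_\e\e L_1)^p-1-pc_\e\e L_1\big]\dif\nu.
\]

We claim that $\e\Lambda_\e\to0$. We have $\e p\to0$, and the integrand is at most $\Psi(pc_\e\e L_1)$. So it tends to $0$ pointwise, and it is bounded by $CL_1^2$ on $\{L_1\le e\}$. For the remaining set choose $\gamma>0$ with $\theta(1+\gamma)<\theta'$. For small $\e$ and $e<r\le\e^{-1-\gamma}$,
\[
p\log(1+c_\e\e r)\le\frac{c_\e\theta r}{\log(1/\e)}\le\frac{\theta'r}{\log r}.
\]
For small $\e$ and $r>\e^{-1-\gamma}$,
\[
p\log(1+c_\e\e r)\le r^{1/(1+\gamma)}\log r\le\frac{\theta'r}{\log r}.
\]
Thus on $\{L_1>e\}$ the integrand is bounded by $\exp(\theta'L_1/\log L_1)$, which is integrable there because $\theta'<\kappa$. The claim follows by dominated convergence.

The process $e^{-\Lambda_\e t}U(t)^p$ is a nonnegative local supermartingale starting at $\rho^p$. Consequently
\[
\e\log P\big(\|X^\e-Y^\e\|_\infty\ge\delta\big)\le\e\Lambda_\e T+\e p\log(\rho/\delta)\longrightarrow-\theta/2.
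\]
Letting $\theta\uparrow\kappa$ proves \eqref{Fr}.

\smallskip
\textbf{Step 2: equality.} We may assume $\kappa<\infty$. Take $x_0=0$, $\sigma=(1,0)^\top$ and
\[
G=\big(0,\ x_2L_11_{\{L_1\ge1\}}\big)^\top,\qquad b=\Big(0,\ \mathsf s(\mu)+x_2\int_{\{L_1\ge1\}}L_1\dif\nu\Big)^\top.
\]
Then $Y_2^\e\equiv0$. The process $X_2^\e$ increases at rate $\sqrt{\e t}$ between jumps, and each atom with $L_1(z)\ge1$ multiplies it by $1+\e L_1(z)$. In particular $X_2^\e(T/2)\ge c\sqrt\e$ for some $c>0$.

Choose $r_n\to\infty$ with $\eta(r_n)r_n^{-1}\log r_n\to\kappa$. Fix $\zeta>0$ and put
\[
\e=\zeta/r_n,\qquad j=\Big\lceil\frac{\log(\delta/(c\sqrt\e))}{\log(1+\zeta)}\Big\rceil\sim\frac{\log r_n}{2\log(1+\zeta)}.
\]
If there are at least $j$ atoms in $(T/2,T]\times\{L_1\ge r_n\}$, then $X^\e_2(T)\ge\delta$. For large $n$, the number of these atoms is Poisson with mean $Te^{-\eta(r_n)}/(2\e)$. This mean tends to $0$, since $L_1\in L^2(\nu)$. By \eqref{Poi},
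\[
\e\log P(X^\e_2(T)\ge\delta)\ge-\e j\,\eta(r_n)+o(1)\longrightarrow-\frac{\kappa\zeta}{2\log(1+\zeta)}.
\]
Letting $\zeta\downarrow0$ gives equality in \eqref{Fr}.
\end{proof}

\begin{remark}
If the lower limit defining $\kappa$ is a limit, Step 2 works for all small $\e$ with $r=\zeta/\e$. This proves the assertion of Example \ref{Ex}.

Theorem \ref{T4} is a transfer principle and does not assert an LDP. For every Borel set $A\subset\D$, with closed $\delta$-neighbourhood $A^\delta$, and every $a<\kappa/2$, it gives
\[
P(X^\e\in A)\le P(Y^\e\in A^\delta)+e^{-a/\e}
\]
for small $\e$, together with the same bound with $X^\e$ and $Y^\e$ interchanged. So the local large deviation rates of the two equations agree below the level $\kappa/2$, and this level cannot be raised.
\end{remark}

\end{document}
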